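\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathbb O}
\newcommand{\M}{\mathcal M}
\newcommand{\La}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\title[Congruence quotients of symmetry groups]{Congruence quotients of symmetry groups of hyperbolic lattices and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

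\begin{document}

\begin{abstract}
Let $S$ be a hyperbolic lattice of rank $\ge3$ over a totally real field, and let $A(\M)$ be the symmetry group of a fundamental chamber for its reflections, or for its $2$-reflections. For fixed rank and degree, Nikulin proved finiteness of the set of $S$ for which $A(\M)$ has a non-trivial invariant subspace. We prove that $A(\M)$ has the same image as the full group $O^+(S)$ modulo every non-zero ideal, with finitely many exceptions in all ranks and over all fields together. There is no exception of rank $\ge36$.

For each $\eps>0$, again with finitely many exceptions in total, the critical exponent of $A(\M)$ and the spectral gap of its congruence subgroups are within $\eps$ of those of $O^+(S)$.

For K3 surfaces this gives a Torelli theorem modulo $N$ which has no condition on the nef cone.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

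The symmetry group $A(\M)$ of a fundamental chamber of a hyperbolic lattice $S$ has infinite index in $O^+(S)$ as soon as there is one reflection. The finiteness theorems of Nikulin \cite{N4} say that it is nevertheless rarely small: if the rank $\ge3$ and the degree of the ground field are fixed, it has a non-trivial invariant subspace for only finitely many $S$.

We strengthen this in two ways. We let the rank and the field vary. We also replace the absence of invariant subspaces by a comparison of $A(\M)$ with $O^+(S)$: the two groups have the same congruence quotients, almost the same critical exponent, and almost the same spectral gap over all congruence levels.

The main result, Theorem 1, is stated in Section 1 and proved in Sections 1--4. Section 5 contains explicit bounds and the application to K3 surfaces.

\section{Symmetry groups of chambers and their congruence quotients}

Let $\K\subset\R$ be a totally real number field of degree $d$, with ring of integers $\OO$. A \emph{hyperbolic lattice} $S$ of rank $m=n+1$ is a projective $\OO$-module of rank $m$ with an $\OO$-valued symmetric bilinear form. The form has signature $(1,n)$ for the given embedding of $\K$, called geometric, and is negative definite for the other embeddings. We always assume $n\ge2$. Two lattices over $\K$ are \emph{similar} if they become isometric after one form is multiplied by a constant.

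Put $V=S\otimes\K$. Let $\La$ be the hyperbolic $n$-space of $S$, of curvature $-1$, and let $\Gamma=O^+(S)$ be the group of isometries of $S$ preserving the positive half-cone. It acts on $\La$ faithfully and discretely, with finite covolume. A reflection in $\Gamma$ has the form
\[
s_r=1-P_r,\qquad P_r(x)=2(x,r)r/r^2,
\]
where $r\in V$ and $r^2$ is totally negative. Its fixed hyperplane in $\La$ is a \emph{mirror}.

Throughout, $W$ is a normal subgroup of $\Gamma$ generated by reflections. The main examples are the group $W(S)$ generated by all reflections and, over $\Z$, the group $W^{(2)}(S)$ generated by the $s_r$ with $r\in S$, $r^2=-2$. Let $\M$ be a closed fundamental chamber of $W$, and let $A=A(\M)$ be its stabilizer in $\Gamma$. Then $\Gamma=W\rtimes A$.

For a subgroup $G\subset\Gamma$ and a non-zero ideal $\fa\subset\OO$, write $G(\fa)$ for the kernel of the action of $G$ on $S/\fa S$.

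\begin{definition}
The group $A$ is \emph{congruence dense} if $A\,\Gamma(\fa)=\Gamma$ for every $\fa\ne0$. Equivalently, $A$ and $\Gamma$ have the same image in every $GL(S/\fa S)$.
\end{definition}

\begin{definition}
Let $G\subset\Gamma$. A \emph{test function} for $G$ is a real $G$-invariant Lipschitz function $f$ on $\La$ with $f,|\nabla f|\in L^2(G\bs\La)$. For $j=0,1$ put
\[
\lambda_j(G)=\inf_E\ \max_{0\ne f\in E}\
\frac{\int_{G\bs\La}|\nabla f|^2}{\int_{G\bs\La}f^2},
\]
where $E$ runs through the spaces of test functions of dimension $j+1$. The \emph{Selberg constant} of $G$ is
\[
\tau(G)=\inf_{\fa\neq0}\lambda_1(G(\fa)).
\]
The \emph{critical exponent} $\delta(G)$ is the abscissa of convergence of $\sum_{g\in G}e^{-s\operatorname{dist}(x,gx)}$.
\end{definition}

By completeness of $\La$, it is enough to use test functions with compact support modulo $G$. If $G$ has finite covolume, then $\delta(G)=n-1$, and $\lambda_1(G)$ is the infimum of the Rayleigh quotient on functions of mean zero.

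We use two known spectral results. First,
\begin{equation}\label{gap}
\tau(\Gamma)\ge 3/16\quad(n=2),\qquad \tau(\Gamma)\ge(2n-3)/4\quad(n\ge3).
\end{equation}
For $n=2$ this follows from \cite{GJ} and the Jacquet--Langlands correspondence. For $n\ge3$ it is \cite[Corollary 1.3]{BS}. Second, by the Elstrodt--Patterson--Sullivan theorem \cite{Su}, if $\lambda_0(G)<(n-1)^2/4$, then
\begin{equation}\label{eps}
\delta(G)>(n-1)/2,\qquad \lambda_0(G)=\delta(G)\,(n-1-\delta(G)).
\end{equation}

\begin{theorem}
Let $\eps>0$. Consider the hyperbolic lattices of all ranks $n+1\ge3$ over all totally real fields. Outside a finite set of similarity classes, depending only on $\eps$, the following hold for every choice of $W$:
\begin{itemize}
\item[(a)] $A(\M)$ is congruence dense in $O^+(S)$;
\item[(b)] $\delta(A(\M))>n-1-\eps$;
\item[(c)] $|\tau(A(\M))-\tau(O^+(S))|<\eps$.
\end{itemize}
\end{theorem}

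For $n\ge4$, Bergeron and Clozel \cite{BC} deduced from Arthur's work that $\tau(\Gamma)\ge n-2$, and this value is exact (see Lemma 2). Thus (c) gives
\[
\lambda_1(A(\fa))>n-2-\eps\quad\text{for every }\fa\neq 0\qquad(n\ge4),
\]
and it also shows that $n-2$ is the best possible constant here.

\begin{corollary}
In all ranks $\ge3$ and over all totally real fields together, there are only finitely many similarity classes of $S$ for which some subgroup of finite index in $A(\M)$ preserves a proper non-zero subspace of $S\otimes_{\OO}\R$.
\end{corollary}

\begin{proof}
Suppose that $A$ is congruence dense, and fix a prime $\fp$. Every element of $\Gamma$ is a $\fp$-adic limit of elements of $A$. So a polynomial over $\K$ which vanishes on $A$ vanishes on $\Gamma$, and the two groups have the same Zariski closure. By the Borel density theorem this closure contains $SO(V)$. The same is then true for every subgroup of finite index in $A$, and $SO(V)$ acts absolutely irreducibly.
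\end{proof}

Corollary 1 contains Theorems 1 and 2 of \cite{N4}, and the earlier finiteness results for elliptic and parabolic type \cite{N1,N2,N3}. For $W=W^{(2)}(S)$ finiteness holds up to isometry. Indeed, $A=\Gamma$ unless $S$ has a vector of square $-2$, and a similarity class over $\Z$ contains at most two lattices with such a vector.

We mention the closest other results. When $A$ is finite, finiteness over all fields is due to Agol, Belolipetsky, Storm and Whyte \cite{ABSW} and to Nikulin \cite{N5}. For even lattices over $\Z$ and $W=W^{(2)}(S)$, invariant subspaces are excluded in rank $\ge46$ in \cite{GMMRS}. For a single Zariski dense group of infinite index there are strong approximation \cite{Wf} and uniform spectral gaps \cite{Ga,M,Sa}. In those theorems the excluded primes or the constants depend on the group. In Theorem 1 no level is excluded, and the constants do not depend on the lattice.

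\begin{proof}[Proof of Theorem 1]
We reduce the theorem to two lemmas. If a function $f$ on $\La$ is invariant under a subgroup of finite index in $\Gamma$, we write $\mean f$ for its mean value on the quotient. Let $\mu_R(S)$ be the proportion of the volume of $\Gamma\bs\La$ which lies at distance $<R$ from a mirror of $W(S)$.

\begin{lemma}
Let $R,\eps>0$. In all ranks $n+1\ge3$ and over all totally real fields together, only finitely many similarity classes satisfy $n\,\mu_R(S)\ge\eps$.
\end{lemma}

Let $\lambda(W)$ be the infimum of $\mean{|\nabla\phi|^2}/\mean{\phi^2}$ over the non-zero test functions $\phi$ for $\Gamma$ which vanish on the mirrors of $W$. Put $\kappa_2=1/4$, and $\kappa_n=n-2$ for $n\ge3$.

\begin{lemma}
{\rm 1)} We have $\lambda_0(A)\le\lambda(W)$. If $\lambda(W)<\tau(\Gamma)$, then $A$ is congruence dense.

{\rm 2)} We have $\tau(\Gamma)\le\kappa_n$.

{\rm 3)} Let $R>0$ and $\beta=(\pi/2R)^2$, and suppose that $\mu=\mu_R(S)\le1/4$. Then $\lambda(W)\le\beta$ and
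\[
\tau(A)\ge(1-\mu)\tau(\Gamma)-\beta .
\]

{\rm 4)} If in addition $A$ is congruence dense, then $\tau(A)\le(\tau(\Gamma)+\beta)/(1-2\mu)$.
\end{lemma}

Assume $\eps<1/4$, and fix $R$ with $\beta<\eps/4$. By Lemma 1 we may suppose that $n\mu<\eps/8$. Then $\lambda(W)\le\beta<3/16$, so (a) follows from \eqref{gap} and Lemma 2. By \eqref{eps} we get $n-1-\delta(A)\le2\lambda_0(A)<\eps$, which is (b). Finally, $\tau(\Gamma)\le n$, so parts 3) and 4) give $|\tau(A)-\tau(\Gamma)|\le2\beta+4n\mu<\eps$.
\end{proof}

Lemma 2 is proved in Section 2, and Lemma 1 in Sections 3 and 4. The use of \eqref{gap} for finiteness of reflection groups goes back to \cite{LMR,A,ABSW}. Raimbault \cite{R} used the volume near the mirrors for the same purpose; see also \cite{FH}. For fixed rank, Lemma 1 is essentially contained in the Benjamini--Schramm convergence theorem of Fr\k{a}czyk, Hurtado and Raimbault \cite[Theorem A]{FHR}. We give a short direct proof of that case as well.

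\section{Comparison of the spectra of $A(\M)$ and $O^+(S)$}

Here we prove Lemma 2. Write $\tau=\tau(\Gamma)$.

\subsection{Proof of 1)}
Let $\phi$ be as in the definition of $\lambda(W)$. Up to measure zero, $A\bs\M=\Gamma\bs\La$. So $\phi|_{\M}$, extended by zero, is a test function for $A$ with the same Rayleigh quotient. Hence $\lambda_0(A)\le\lambda(W)$.

The chambers of $W$ are indexed by $\Gamma/A$. They fall into $[\Gamma:A\Gamma(\fa)]$ orbits of the normal subgroup $\Gamma(\fa)$, and $\Gamma$ permutes these orbits transitively. Restrict $\phi$ to the union of the chambers of one orbit and extend by zero. This gives a test function for $\Gamma(\fa)$ with the same Rayleigh quotient as $\phi$. If there are two orbits, we get two such functions whose supports meet in measure zero. Then $\tau\le\lambda_1(\Gamma(\fa))\le\lambda(W)$.

\subsection{Proof of 2)}
The argument is that of Burger, Li and Sarnak \cite{BLS}. If $n\le3$, let $H=\{1\}$; then $\lambda_0(H)=(n-1)^2/4=\kappa_n$. If $n\ge4$, let $H\subset\Gamma$ be the stabilizer of a vector $v\in S$ with $v^2<0$. It has finite covolume in the hyperplane $v^\perp$. If $t$ is the distance to this hyperplane, then $\cosh^{2-n}t$ is a square integrable eigenfunction on $H\bs\La$ with eigenvalue $n-2$. So again $\lambda_0(H)\le\kappa_n$.

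The groups $\Gamma_j=H\,\Gamma(j!\,\OO)$ decrease to $H$, and their covolumes tend to infinity. A compactly supported test function on $H\bs\La$ can therefore be transplanted to $\Gamma_j\bs\La$ for large $j$, and the norm of its projection to the constants tends to zero. Since $\tau\le\lambda_1(\Gamma(j!\,\OO))\le\lambda_1(\Gamma_j)$, we get $\tau\le\lambda_0(H)$.

\subsection{Proof of 3)}
Let $\rho$ be the distance to the union of the mirrors of $W(S)$, with $\rho=\infty$ if there are none. Put
\[
\theta=\tfrac\pi2\min(\rho/R,1),\qquad\phi=\sin\theta,\qquad\psi=\cos\theta .
\]
These functions are $\Gamma$-invariant. The function $\phi$ vanishes on the mirrors, and $\phi=1$, $\psi=0$ outside a set of relative volume $\mu$. Hence $\lambda(W)\le\beta\mu/(1-\mu)\le\beta$. For Lipschitz $f$ we have the usual localization identity
\begin{equation}\label{ims}
|\nabla(\phi f)|^2+|\nabla(\psi f)|^2=|\nabla f|^2+|\nabla\theta|^2f^2\le|\nabla f|^2+\beta f^2 .
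\end{equation}

Fix $\fa$. Split $A(\fa)\bs\La$ into $Y=A(\fa)\bs\M$ and its complement $Y'$. Let $f$ be a compactly supported test function for $A(\fa)$ with $\int_Y\phi f=0$. This is one linear condition. So it suffices to show that the Rayleigh quotient of $f$ is at least $(1-\mu)\tau-\beta$. We estimate three pieces.

\emph{The function $\phi f$ on $Y$.} The stabilizer of $\M$ in $\Gamma(\fa)$ is $A(\fa)$. So we can extend $\phi f|_\M$ invariantly to $\Gamma(\fa)\M$, and by zero to the other chambers. The result is a test function for $\Gamma(\fa)$ of mean zero. Thus
\begin{equation}\label{p1}
\int_Y|\nabla(\phi f)|^2\ge\tau\int_Y(\phi f)^2 .
\end{equation}

\emph{The function $\psi f$ on $Y$.} On $\M$ put
\[
u=\Big(\sum_{g\in A/A(\fa)}(\psi f)^2\circ g\Big)^{1/2}.
\]
This function is $A$-invariant and Lipschitz, and $|\nabla u|^2\le\sum_g|\nabla(\psi f)|^2\circ g$. Its $W$-invariant extension to $\La$ is a test function for $\Gamma$. It vanishes outside a set of relative volume $\mu$, so $\mean u^2\le\mu\mean{u^2}$. Hence
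$\mean{|\nabla u|^2}\ge\tau(\mean{u^2}-\mean u^2)\ge(1-\mu)\tau\mean{u^2}$, and therefore
\begin{equation}\label{p2}
\int_Y|\nabla(\psi f)|^2\ge(1-\mu)\tau\int_Y(\psi f)^2 .
\end{equation}

\emph{The function $f$ on $Y'$.} The chamber $\M$ is a locally finite convex polyhedron. Its complement is the disjoint union of the outer normal rays to its open faces. Consider the rays normal to a face of dimension $k\le n-1$, and let $t$ be the distance to $\M$. The volume element is $J(t)\,dt$ times an invariant measure on the set of rays, where $J=\cosh^kt\,\sinh^{n-1-k}t$. With $T=\tanh t$ we have $J'\ge(n-1)TJ$, and so $(TJ)'\ge(1+(n-2)T^2)J$.

For $s>0$, expand $\int_0^\infty(f'+sTf)^2J\,dt\ge0$ and integrate by parts. There is no boundary term, because $T(0)=0$. We obtain
\[
\int_0^\infty f'^2J\,dt\ge\int_0^\infty\big(s+s(n-2-s)T^2\big)f^2J\,dt .
\]
Take $s=n-2$ if $n\ge3$, and $s=1/2$ if $n=2$. The bracket is then at least $\kappa_n$. Integrating over the rays modulo $A(\fa)$ and using part 2), we get
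\begin{equation}\label{p3}
\int_{Y'}|\nabla f|^2\ge\kappa_n\int_{Y'}f^2\ge\tau\int_{Y'}f^2 .
\end{equation}

Adding \eqref{p1}, \eqref{p2} and \eqref{p3}, and using \eqref{ims} on $Y$, gives the required bound.

\subsection{Proof of 4)}
Let $\mathcal C$ be the space of bounded measurable real functions on $\La$ which are invariant under some $\Gamma(\fa)$. Let $\overline{\mathcal C}$ be its completion for the product $\mean{f_1f_2}$. The group $O^+(V)$ of $\K$-rational isometries preserves $\mathcal C$ and the mean, so it acts isometrically on $\overline{\mathcal C}$.

Averaging over $\Gamma$ shows that an invariant vector lies in $L^2(\Gamma\bs\La)$. It is then constant, because $O^+(V)$ contains a dense set of reflections and so is dense in the isometry group of $\La$. For $f\in\mathcal C$, the vector of least norm in the closed convex hull of the orbit of $f$ is invariant. It therefore equals $\mean f$. Consequently
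\begin{equation}\label{hecke}
\inf_{g\in O^+(V)}\mean{\psi^2\cdot(f\circ g)}\le\mean{\psi^2}\mean f .
\end{equation}

Let $\eta>0$. Choose a Lipschitz $F\in\mathcal C$ with $\mean F=0$, $\mean{F^2}=1$ and $\mean{|\nabla F|^2}\le\tau+\eta$. By \eqref{hecke}, after replacing $F$ by a translate, we also have $\mean{\psi^2F^2}\le\mu+\eta$. Let this $F$ be invariant under $\Gamma(\fa)$. If $f=x+yF$ with real $x^2+y^2=1$, then $\mean{f^2}=1$ and $f^2\le1+F^2$. Together with \eqref{ims} this gives
\[
\mean{(\phi f)^2}\ge1-2\mu-\eta,\qquad\mean{|\nabla(\phi f)|^2}\le\tau+\eta+\beta .
\]
Since $A$ is congruence dense, $A(\fa)\bs\M=\Gamma(\fa)\bs\La$ up to measure zero. For small $\eta$, the functions $\phi f|_\M$, extended by zero, therefore form a two-dimensional space of test functions for $A(\fa)$ with the same Rayleigh quotients. Letting $\eta\to0$ completes the proof of Lemma 2. \qed

\section{Narrow parts and lattices of fixed rank}

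We prove Lemma 1 for fixed $n$. As in \cite{N1,N4}, we look for a narrow part, that is, $n+1$ independent mirrors at bounded mutual distances. We find it by averaging, so the mirrors need not bound one chamber.

\begin{lemma}
Given $n\ge2$ and $R,\eps>0$, there is a constant $C$ with the following property. If $\rk S=n+1$ and $\mu_R(S)\ge\eps$, then $S$ has mirrors with linearly independent normals $w_0,\dots,w_n$, $w_i^2=-1$, such that the numbers
\[
g_{ij}=-(w_i,w_j),\quad \alpha_1=4g_{01}^2,\quad
\alpha_2=4\det(g_{ij})_{0\le i,j\le2},\quad\alpha_3=4-\alpha_1-\alpha_2
\]
satisfy
\begin{equation}\label{narrow}
1<|g_{ij}|\le C\quad(i\ne j),\qquad|\alpha_1\alpha_2\alpha_3|>2 .
\end{equation}
\end{lemma}

\begin{proof}
Identify $S\otimes_\OO\R$ with $\R^{1,n}$, where $v^2=v_0^2-v_1^2-\dots-v_n^2$, and put $G=O^+(1,n)$. For a compact subset $\Omega$ of $\{v^2=-1\}$, let $E(\Omega)$ be the set of $\Gamma g\in\Gamma\bs G$ such that $g\Omega$ contains a normal of a mirror. Let $p(\Omega)$ be its invariant probability measure. Then $p$ is subadditive, $p(h\Omega)=p(\Omega)$ for $h\in G$, and $p(\{|v_0|\le\sinh R\})\ge\mu_R(S)$.

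If $v^2=-1$, then $|v_j|\ge n^{-1/2}$ for some $j\ge1$. One of the numbers $|v_0\pm v_j|$ is then at least $n^{-1/2}$. So $\{|v_0|\le\sinh R\}$ is covered by $2n$ translates of the compact set
\[
\Omega=\{v:\ v^2=-1,\ |v_0|\le\sinh R,\ |v_0+v_1|\ge n^{-1/2}\},
\]
and $p(\Omega)\ge\eps/(2n)$.

Fix an integer $N>2n^2/\eps$. Fix rotations $k_1,\dots,k_N\in O(n)$ such that any $n+1$ of the isotropic vectors $e_i=k_i(1,1,0,\dots,0)$ are linearly independent. In particular $(e_i,e_j)\ne0$ for $i\ne j$. Let $h_T\in G$ multiply $(1,\pm1,0,\dots,0)$ by $T^{\pm1}$ and fix the other coordinates, and put $\Omega_i=k_ih_T\Omega$. As $T\to\infty$, every vector of $\Omega_i$ has the form $cTe_i+O(1)$, where $|c|$ lies between two positive constants. These constants and the implied ones depend only on $n,R,\eps$.

Take any $w_0,\dots,w_n$ from $n+1$ different sets $\Omega_i$. For large $T$ they are linearly independent, and $|g_{ij}|\asymp T^2$ for $i\ne j$. Since
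\begin{equation}\label{det}
\alpha_2=4-4g_{01}^2-4g_{12}^2-4g_{20}^2+8g_{01}g_{12}g_{20},
\end{equation}
we have $\alpha_1\asymp T^4$ and $|\alpha_2|\asymp|\alpha_3|\asymp T^6$. We can thus fix $T$ and $C$, depending only on $n,R,\eps$, so that \eqref{narrow} holds for every such choice.

Finally, $\sum_ip(\Omega_i)>n$. So some point $\Gamma g$ lies in $n+1$ of the sets $E(\Omega_i)$. The corresponding sets $g\Omega_i$ contain the required normals.
\end{proof}

\begin{lemma}
For given $n$ and $C$, only finitely many similarity classes of lattices of rank $n+1$, over all totally real fields together, have $n+1$ mirrors with linearly independent normals satisfying \eqref{narrow}.
\end{lemma}

The first step of the proof is an explicit case of the height gap phenomenon \cite{Br}; integer polynomials of small norm were already used to bound degrees in \cite{N2}. The other two steps follow the method of \cite{N1}.

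\begin{proof}
Let $r_i\in V$ be proportional to $w_i$, and put $P_i=P_{r_i}$. The $P_i$ preserve $S$. So the traces
\begin{equation}\label{traces}
\tr(P_iP_j)=4g_{ij}^2,\qquad\tr(P_iP_jP_k)=8g_{ij}g_{jk}g_{ki}
\end{equation}
lie in $\OO$. Their images under a non-geometric embedding are given by the same formulas, with $(g_{ij})$ replaced by a positive definite matrix $(g'_{ij})$ with unit diagonal.

\emph{Step 1: the degree is bounded.} By \eqref{det} and \eqref{traces}, the $\alpha_i$ lie in $\OO$. Put $u=\alpha_1\alpha_2\alpha_3$. We have $0\le\det(g'_{ij})_{0\le i,j\le2}\le1-g_{01}'^2$. So a non-geometric embedding sends the $\alpha_i$ to three non-negative numbers with sum $4$, and it sends $u$ into $[0,64/27]$.

Let $\Phi(x)=x(x-1)(x-2)^2$. On $[0,2]$ we have $|x(x-1)(x-2)|\le2/(3\sqrt3)$, so $|\Phi|<4/5$ there. On $[2,64/27]$ we have $0\le\Phi\le\Phi(64/27)<1/2$. Since $|u|>2$, the algebraic integer $\Phi(u)$ is not zero. Hence
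\[
1\le|N_{\K/\Q}\Phi(u)|\le|\Phi(u)|\,(4/5)^{d-1}.
\]
As $|u|$ is bounded in terms of $C$, so is $d$.

\emph{Step 2: the field and the form.} The numbers \eqref{traces} are now algebraic integers of bounded degree with bounded conjugates. They belong to a finite set. Only one embedding of $\K$ sends $\alpha_1$ to a number greater than $4$, so $\K=\Q(\alpha_1)$. We may therefore fix $\K$ and the numbers \eqref{traces}.

The vectors $b_i=P_i(r_0)$ are non-zero multiples of the $r_i$, so they form a basis of $V$. Moreover
\[
(b_i,b_j)=\tfrac12\,r_0^2\,\tr(P_0P_iP_j).
\]
Use this basis to identify $V$ with $\K^m$. Then the form is fixed up to a constant, and the matrices $P_i=P_{b_i}$ are fixed.

\emph{Step 3: the lattice.} Each $P_iP_j$ is a non-zero multiple of the map $x\mapsto(x,b_j)b_i$. So these products form a basis of $\operatorname{Mat}_m(\K)$. Their $\OO$-span contains $l\operatorname{Mat}_m(\OO)$ for a fixed integer $l\ge1$, and it preserves $S$. Let $\mathfrak b$ be the fractional ideal generated by the coordinates of the elements of $S$. Then
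\[
l\,\mathfrak b^{\oplus m}=l\operatorname{Mat}_m(\OO)S\subset S\subset\mathfrak b^{\oplus m}.
\]
After multiplying $S$ by an element of $\K^\times$, we may take $\mathfrak b$ in a fixed set of representatives of the ideal classes. Finitely many $S$ remain.
\end{proof}

Lemmas 3 and 4 prove Lemma 1 for each fixed $n$.

\section{The mean number of mirrors and lattices of large rank}

Put $c_n=(2\pi)^{n/2}/\Gamma(n/2)$, where $\Gamma(\cdot)$ is Euler's function. From $c_{n+2}=4\pi c_n/n$ one finds
\begin{equation}\label{cn}
c_n<540\ \text{ for all }n,\qquad c_{34}<1.78,\qquad c_n<1.09\ \text{ for }n\ge35 .
\end{equation}

\begin{lemma}
Let $I\subset[0,\infty)$ be a Borel set. The mean over $x\in\Gamma\bs\La$ of the number of mirrors of $W$ whose distance from $x$ lies in $I$ is at most $\sigma\int_I\cosh^{n-1}t\,dt$, where $\sigma$ is as follows.

{\rm 1)} If $n\ge34$, then $\sigma=1.001\sqrt2\,c_n$, for all $\K$, $S$ and $W$.

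{\rm 2)} If $n\ge4$, $S$ is an even lattice over $\Z$ and $W=W^{(2)}(S)$, then $\sigma=7\sqrt2\,c_n3^k|\det S|^{-1/2}$. Here $k$ is the number of primes dividing $\det S$.
\end{lemma}

Part 1) gives $n\mu_R(S)\le2nc_nRe^{nR}$ for $n\ge34$. For fixed $R$ this tends to zero as $n\to\infty$. Together with Section 3, this proves Lemma 1, and so Theorem 1. It remains to prove Lemma 5.

\subsection{Siegel's formula}
Let $n\ge4$, and let $D$ be the discriminant of $\K$. For a totally negative $a\in\K$ represented by $V$, put
\[
Q_a(x)=x^2/a,\qquad B_a(x,y)=2(x,y)/a,\qquad X_a=\{Q_a=1\}.
\]
On each completion of $V$ use the measure $\vol_a=|\det B_a|^{1/2}dx_1\cdots dx_m$. Here $dx_i$ is Lebesgue measure at a real place, and gives $\OO_\fp$ volume $1$ at a prime $\fp$. This measure does not depend on the basis. If $L$ is a lattice in $V_\fp$ and $L^\#$ is its dual for $B_a$, then
\begin{equation}\label{dual}
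\vol_a(L)\vol_a(L^\#)=1 .
\end{equation}
Let $\omega_a=\vol_a/dQ_a$ be the induced measure on the local points of $X_a$. By the product formula, the Tamagawa measure of $X_a$ is $D^{-n/2}$ times the product of these local measures.

At a non-geometric real place, $\omega_a$ is $2^{m/2-1}$ times the area on the unit sphere, and its total mass is $c_m$. At the geometric place write $r=(\sinh t,\,\xi\cosh t)$ with $|\xi|=1$, in coordinates in which $Q_a=-x_0^2+x_1^2+\dots+x_n^2$. Then $|t|$ is the distance from the origin of $\La$ to $r^\perp$, and $\omega_a=2^{m/2-1}\cosh^{n-1}t\,dt\,d\xi$. The set $\{|t|\in I\}$ has mass $2\sqrt2\,c_n\int_I\cosh^{n-1}t\,dt$.

Let $U_\fp\subset X_a(\K_\fp)$ be compact open $O(S_\fp)$-invariant sets, equal to $X_a(\K_\fp)\cap S_\fp$ for almost all $\fp$. Consider the pairs $\pm r\in X_a(\K)$ which lie in every $U_\fp$. \emph{Siegel's theorem} \cite{Si,W1} states that the mean number of such pairs with $\operatorname{dist}(x,r^\perp)\in I$ is
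\begin{equation}\label{siegel}
\sqrt2\,c_n\,c_m^{d-1}D^{-n/2}\prod_\fp\omega_a(U_\fp)\cdot\int_I\cosh^{n-1}t\,dt .
\end{equation}
No average over the genus of $S$ is needed, for the following standard reason. The group $\operatorname{Spin}(V)$ is transitive on the rational and on the adelic points of $X_a$, with stabilizer $\operatorname{Spin}(r^\perp)$. Both groups have Tamagawa number $1$ \cite{W2}. Unfolding shows that the adelic mean of the number of vectors $r$ is the Tamagawa measure of the set in which they are counted. By strong approximation for $\operatorname{Spin}(V)$, this adelic mean equals the mean over $\Gamma\bs\La$.

\subsection{A local estimate}
Let $q$ be the norm of $\fp$, which may be even. Let $L\subset V_\fp$ be a lattice with $Q_a(L)\subset\OO_\fp$. Then $L\subset L^\#$, so $\vol_a(L)\le1$. We claim that
\begin{equation}\label{local}
\omega_a(X_a\cap L)\le\vol_a(L)+q^{1-m/2}.
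\end{equation}
Let $\chi$ be an additive character of $\K_\fp$ which is trivial on $\OO_\fp$ but not on $\fp^{-1}\OO_\fp$. Put $\gamma(z)=\int_L\chi(zQ_a(x))\,d\vol_a(x)$. For $|z|\le1$ we have $\gamma(z)=\vol_a(L)$. In general
\[
|\gamma(z)|^2=\int_L\int_L\chi\big(zQ_a(y)+zB_a(x,y)\big)\,d\vol_a(x)\,d\vol_a(y).
\]
The inner integral vanishes unless $zy\in L^\#$. By \eqref{dual}, therefore, $|\gamma(z)|^2\le|z|^{-m}$. Fourier inversion now gives
\[
\omega_a(X_a\cap L)=\int_{\K_\fp}\gamma(z)\chi(-z)\,dz
\le\vol_a(L)+(1-q^{-1})\sum_{j\ge1}q^{j(1-m/2)} .
\]
This implies \eqref{local}, since $m\ge4$.

\subsection{Proof of Lemma 5, part 1)}
We may take $W=W(S)$. Let $a$ run through representatives of the classes in $\K^\times/\K^{\times2}$ of the numbers $r^2$ with $s_r\in\Gamma$. Put
\[
U_{a,\fp}=\{r\in X_a(\K_\fp):\ s_r(S_\fp)=S_\fp\}.
\]
This set is non-empty, open, closed and $O(S_\fp)$-invariant. It equals $X_a\cap S_\fp$ if $S_\fp$ is unimodular and $2a$ is a unit. Each mirror comes from exactly one $a$ and one pair $\pm r\in X_a(\K)$ lying in all $U_{a,\fp}$.

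Fix $\fp$. For $r\in U_{a,\fp}$ and $r'\in U_{a',\fp}$ we have
\begin{equation}\label{int}
B_a(r,r')^2\,a/a'=\tr(P_rP_{r'})\in\OO_\fp .
\end{equation}
Let $L_a$ be the $\OO_\fp$-span of $U_{a,\fp}$. It contains a basis of $V_\fp$, because $U_{a,\fp}$ is open in the quadric. By \eqref{int} with $a'=a$, the form $B_a$ is integral on $L_a$. So $L_a$ is a lattice, $Q_a(L_a)\subset\OO_\fp$, and $U_{a,\fp}$ is compact.

Suppose next that $\ord_\fp(a'/a)=2j+1$ is odd. Then \eqref{int} gives $L_{a'}\subset\fp^{j+1}L_a^\#$. Also $\vol_{a'}=q^{(2j+1)m/2}\vol_a$. By \eqref{dual},
\[
\vol_a(L_a)\vol_{a'}(L_{a'})\le q^{-m/2}.
\]
For $i=0,1$, let $\nu_i$ be the supremum of $\vol_a(L_a)$ over the $a$ with $\ord_\fp a\equiv i\pmod2$, and put $\nu_i=0$ if there is no such $a$. We have $\nu_i\le1$, so $\nu_0+\nu_1\le1+\nu_0\nu_1\le1+q^{-m/2}$. Put $b_{\fp,i}=\nu_i+q^{1-m/2}$. By \eqref{local}, $\omega_a(U_{a,\fp})\le b_{\fp,i}$ whenever $\ord_\fp a\equiv i$. Moreover
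\[
b_{\fp,0}+b_{\fp,1}\le1+3q^{1-m/2}\le(1-q^{1-m/2})^{-3}.
\]

Let $h'$ be the number of totally positive classes in $\K^\times/\K^{\times2}$ which have even order at every prime. At most $h'$ of the $a$ have a prescribed parity at every prime. Hence
\[
\sum_a\prod_\fp\omega_a(U_{a,\fp})\le h'\,\zeta_\K(m/2-1)^3\le h'Z^d,
\qquad Z=\zeta(m/2-1)^3<1.001 .
\]
By \eqref{siegel}, the required bound holds with the constant
\[
\sqrt2\,c_nZ\cdot h'D^{-n/2}(c_mZ)^{d-1}.
\]

We check that the factor $h'D^{-n/2}(c_mZ)^{d-1}$ is at most $1$. It equals $1$ for $\K=\Q$. Let $d\ge2$, and let $h$ be the class number. The square classes of even order at every prime form a group of order at most $2^dh$. This group contains $-1$, so $h'\le2^{d-1}h$. By Minkowski's bound and $d!/d^d\le2^{1-d}$, each ideal class contains an integral ideal of norm at most $M=2^{1-d}\sqrt D$. Thus $D\ge4^{d-1}$ and $h\le M^2\zeta_\K(2)\le2^dM^2$, which gives $h'\le2D$. The factor is therefore at most $2(2^{2-n}c_mZ)^{d-1}<1$.

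\subsection{Proof of Lemma 5, part 2)}
The mirrors of $W^{(2)}(S)$ correspond to the pairs $\pm r\in S$ with $r^2=-2$. Apply \eqref{siegel} with $a=-2$ and $U_p=X_a\cap S_p$. Here $\vol_a(S_p)=|\det S|_p^{1/2}$.

If $p\nmid\det S$, then $\omega_a(U_p)\le1+p^{-3/2}$ by \eqref{local}. For the other primes, consider the image of $\vol_a|_{S_p}$ under $Q_a$. Its density is constant on $\Z_p^{\times2}$, where it equals $\omega_a(U_p)$. The set $\Z_p^{\times2}$ has measure at least $1/3$ for odd $p$, and $1/8$ for $p=2$. So $\omega_a(U_p)\le3\vol_a(S_p)$ for odd $p$, and $\omega_a(U_2)\le8\vol_a(S_2)$. Since $\frac83\zeta(3/2)<7$, the lemma follows. \qed

\section{Explicit bounds and K3 surfaces}

\subsection{Large rank and large determinant}

\begin{theorem}
The group $A(\M)$ is congruence dense in each of the following cases:
\begin{itemize}
\item[i)] $\rk S\ge36$, for any $\K$ and any $W$;
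\item[ii)] $S$ is an even lattice over $\Z$ of rank $\ge5$, $W=W^{(2)}(S)$, and $|\det S|\ge2\cdot10^8\cdot9^k$, where $k$ is the number of primes dividing $\det S$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\sigma$ from Lemma 5 and put $\sigma'=\sigma/\sqrt{n-1}$. By \eqref{cn}, $\sigma'<0.27$ in both cases. Let $t$ be the distance to the nearest mirror of $W$. By Lemma 5, its distribution has density at most $\sigma\cosh^{n-1}t\le\sigma e^{(n-1)t^2/2}$. Take $\phi=\min(t\sqrt{n-1},1)$. Since
\[
\int_0^1e^{s^2/2}ds<1.2,\qquad\int_0^1(1-s^2)e^{s^2/2}ds<0.75,
\]
we get
\begin{equation}\label{explicit}
\lambda(W)\le\frac{\mean{|\nabla\phi|^2}}{\mean{\phi^2}}\le\frac{1.2\,(n-1)\,\sigma'}{1-0.75\,\sigma'} .
\end{equation}
The right side is less than $0.41(n-1)$, and $0.41(n-1)<(2n-3)/4$ for $n\ge4$. Now apply \eqref{gap} and part 1) of Lemma 2.
\end{proof}

For $n=34$ we have $\sigma'<0.44$, and \eqref{explicit} gives $\lambda(W)<27<n-2$. So with the bound of \cite{BC} in place of \eqref{gap}, statement i) also holds in rank $35$. It fails for the even unimodular hyperbolic lattice of rank $26$, where $A(\M)$ fixes an isotropic vector \cite{C}. We do not know whether there are exceptions in ranks $27,\dots,34$.

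Congruence quotients cannot be replaced by all finite quotients in Theorems 1 and 2. Indeed, $A$ is a retract of the residually finite group $\Gamma$, so it is closed in the profinite topology. If $W\ne\{1\}$, it therefore lies in a proper subgroup of finite index.

\subsection{A Torelli theorem modulo $N$}
Let $X$ be a complex projective K3 surface, with Picard lattice $S_X$ and transcendental lattice $T_X$. The nef cone defines a chamber $\M$ of $W^{(2)}(S_X)$. By the Global Torelli Theorem \cite{PS}, a Hodge isometry of $H^2(X,\Z)$ comes from an automorphism if and only if it preserves the nef cone. Modulo $N$, the positive cone is enough.

\begin{theorem}
Suppose that $\rk S_X\ge3$ and that $S_X$ lies outside a certain finite set of lattices. Let $h$ be a Hodge isometry of $H^2(X,\Z)$ which preserves the positive cone. Then for every $N\ge1$ there is an automorphism $f$ of $X$ such that
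\[
f^*=h\ \text{ on }H^2(X,\Z/N\Z)\qquad\text{and}\qquad f^*=h\ \text{ on }T_X .
\]
The conclusion holds, in particular, whenever $S_X$ satisfies condition {\rm ii)} of Theorem 2.
\end{theorem}

\begin{proof}
Put $S=S_X$ and $e=|\det S|$. By Theorem 1 and the remark after Corollary 1, or by Theorem 2, we may assume that $A(\M)$ is congruence dense. Choose $g\in\Gamma(Ne\Z)$ with $h|_S\circ g\in A(\M)$. Extend $g$ to $H^2(X,\Q)$ by the identity on $T_X$.

The projection of $H^2(X,\Z)$ to $S\otimes\Q$ lies in $S^*\subset e^{-1}S$. Hence $(g-1)H^2(X,\Z)\subset NS$. So $g$ is an integral Hodge isometry congruent to $1$ modulo $N$. The Hodge isometry $hg$ preserves the nef cone, and therefore $hg=f^*$ for some automorphism $f$.
\end{proof}

For example, on such a surface the reflection in the class of any smooth rational curve agrees modulo every $N$ with the action of some symplectic automorphism.

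\end{document}
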